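\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\x{\times}
\DeclareMathOperator{\pr}{pr}

\title{On fibred knots with prescribed Seifert forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a unimodular Seifert form belongs to a fibred knot in $S^3$ whenever it contains the Seifert form of the torus knot $T(2,59)$. Definite forms are allowed: for instance, the sum of the Leech lattice and the root lattice $A_{58}$ is the symmetrised Seifert form of a fibred knot. We also realise every indefinite unimodular Seifert form whose symmetrisation has rank at least $420$ modulo each prime.
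\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction and summary of results}
Durfee and Kato proved that simple fibred knots in $S^{2k+1}$, $k\geq 3$, correspond bijectively to unimodular bilinear forms \cite{Dur,Kat}. The Seifert form of a fibred knot in $S^3$ is still unimodular. However, homology no longer detects whether the complement of a surface is a product, and this leaves the problem of deciding which forms occur. We give a construction that works for forms of any signature.

A \emph{Seifert form} of genus $g$ is an integral bilinear form $\theta$ on $H\cong\Z^{2g}$ whose intersection form $x\cdot y=\theta(x,y)-\theta(y,x)$ has determinant one. Its symmetrisation is $Q(x,y)=\theta(x,y)+\theta(y,x)$. We call $\theta$ \emph{unimodular} if $\det\theta=\pm1$, \emph{(in)definite} if $Q$ is, and \emph{realisable} if it is the Seifert form of the fibre surface of a fibred knot in $S^3$. Let $\theta_T$ be the form on $\Z^{58}$ whose only nonzero entries are $\theta_T(e_i,e_i)=1$ and $\theta_T(e_i,e_{i+1})=-1$. It is realised by $T(2,59)$, with the appropriate handedness.

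\begin{theorem}\label{thm1}
A unimodular Seifert form is realisable if its restriction to some sublattice is isomorphic to $\theta_T$.
\end{theorem}

\begin{theorem}\label{thm2}
A unimodular Seifert form is realisable if
\begin{enumerate}
\item it is indefinite, and
\item its symmetrisation has rank at least $420$ modulo every prime.
\end{enumerate}
\end{theorem}

A single eigenvalue of the minority sign is enough in Theorem~\ref{thm2}. For definite forms, the theorems have the following consequences.

\begin{corollary}\label{cor1}
Let $\theta$ be a positive definite unimodular Seifert form of genus $g$. Then $\theta$ is an orthogonal summand of the Seifert form of
\begin{enumerate}
\item a fibred knot of genus $g+29$ whose Seifert form is definite,
\item a fibred knot of genus $g+1$, provided that $g\geq 570$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor2}
There is a fibred knot of genus $41$ whose symmetrised Seifert form is the sum of the Leech lattice and the root lattice $A_{58}$.
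\end{corollary}

These results do not solve the realisation problem completely. The remaining cases are listed in Section~\ref{sec:further}.

Burde showed that every monic knot polynomial is the Alexander polynomial of a fibred knot \cite{Bur}, but the polynomial does not determine the Seifert form. The usual source of fibred knots is Hopf plumbing \cite{Sta}. Its limitations were studied by Melvin and Morton \cite{MeMo} and, in high dimensions, by Lines \cite{Lin}. The cores of the bands of a Hopf plumbing form a basis of vectors with $Q(x,x)=\pm2$, so the form of Corollary~\ref{cor2} cannot be obtained in this way.

We therefore plumb Hopf bands to a compressible surface, namely a fibre surface with two tubes attached. This is the setting of circular Heegaard splittings \cite{Man}, whose behaviour under Murasugi sum goes back to Goda \cite{God}. The homology classes of the plumbing arcs are chosen so that the two systems of compressing discs cancel algebraically at the end. Changing a plumbing arc within its homology class preserves the Seifert form. Misev, following a proposal of Baader, used this freedom to construct infinite families of fibred knots \cite{Mis}. Here it serves to make the cancellation geometric.

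\section{Fibred knots with prescribed Seifert forms}

Both theorems follow from the next criterion. Throughout, $\perp$ refers to the intersection form. A system of vectors in a lattice is \emph{primitive} if it is part of a basis or, equivalently, linearly independent modulo every prime.

\begin{proposition}
Let $(H,\theta)$ be a unimodular Seifert form, and let $L_0\subset H$ be a sublattice of rank $48$ on which $\theta$ is realisable. Put $Z_0=L_0^\perp$. Then $\theta$ is realisable if
\begin{enumerate}
\item[(a)] the map $\pi:Z_0\to L_0^*$, $z\mapsto\theta(z,\cdot)$, has rank at least $10$ modulo every prime, and
\item[(b)] some $x\in H$ satisfies $\theta(L_0,x)=0$ and $\theta(x,x)\neq0$.
\end{enumerate}
\end{proposition}

We first select the homology classes of the Hopf bands and then the curves that represent them. We use strong approximation in the following form, due to Ekedahl \cite{Eke} for affine space and to Cao, Liang and Xu \cite{CLX} for quasi-split simply connected semisimple groups.
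\begin{quote}
(SA) \emph{Let $U$ be an open subscheme of $\mathbb A^n$ or of $\mathrm{Sp}_{2n}$ over $\Z$. If its complement has codimension at least two over $\Q$, and $U(\F_p)\neq\emptyset$ for all primes $p$, then $U(\Z)\neq\emptyset$.}
\end{quote}
In the first two lemmas, we assume the hypotheses of the Proposition.

\begin{lemma}\label{lem:flag}
There is a splitting $Z_0=N_1\oplus\ldots\oplus N_s$ into symplectic planes, orthogonal for the intersection form, such that the following holds modulo every prime, where $L_j=L_0\oplus N_1\oplus\ldots\oplus N_j$.
\begin{enumerate}
\item[(A)] For $j<s$, the form $\theta|_{L_j}$ has corank at most one, and no nonzero $u\in L_j$ satisfies $\theta(u,L_{j+1})=0$.
\item[(B)] For $0<j<s$, the map $\pi$ is injective on $N_j\oplus N_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions define an open subscheme $U$ of the scheme $\mathrm{Sp}_{2s}$ of symplectic bases of $Z_0$. Work over $\F_p$ and choose such a basis uniformly at random. Given $N_1,\ldots,N_j$, the plane $N=N_{j+1}$ is spanned by a random pair $x,y\in Z_j=L_j^\perp$ with $x\cdot y=1$. A nonzero functional on $Z_j$ vanishes at $y$ with probability at most $p^{-1}$ for each fixed $x$, and it vanishes on $N$ with probability less than $p^{-2}$. The plane $N$ meets a given subspace of codimension $c$ nontrivially with probability less than $(p+1)p^{-c}$.

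Let $k_j$ be the dimension of the kernel of $\pi|_{Z_j}$. We impose the additional condition
\begin{enumerate}
\item[(C)] $k_{j+1}=k_j-2$ if $k_j\geq4$, and $k_{j+1}<k_j$ if $1\leq k_j\leq 3$.
\end{enumerate}
By (a), it ensures that each $\pi|_{Z_j}$ is injective or has rank at least $7$. Suppose that no condition has failed for $N_1,\ldots,N_j$. If $j=s-1$, none can fail for $N_s$, since $\theta$ is nonsingular and $\dim Z_{s-2}<7$. Otherwise, we bound the probabilities of failure for $N$.

For (C), it suffices that $N$ meet the orthogonal complement of the kernel trivially (if $k_j\geq4$), or pair nontrivially with one vector of the kernel (if $1\leq k_j\leq3$). So (C) fails with probability less than $p^{-2}$. The map $Z_j\to L_0^*/\pi(N_j)$, with $N_0=0$, is injective or has rank at least $5$. So (B) fails with probability less than $(p+1)p^{-5}$.

For (A), assume first that $\theta|_{L_j}$ has corank one, and let $u,u'$ span its left and right kernels. The functionals $\theta(u,\cdot)$ and $\theta(\cdot,u')$ are nonzero on $Z_j$. If both are nonzero on $N$, the rank of $\theta$ grows by at least two from $L_j$ to $L_{j+1}$. Hence (A) fails with probability less than $2p^{-2}$. Now assume that $\theta|_{L_j}$ is nonsingular. Its Schur complement is a nonsingular form $\sigma_j$ on $H/L_j\cong Z_j$, and (A) fails only if $\sigma_j$ vanishes on $N$. This forces $\sigma_j(x,y)=0$, which has probability at most $p^{-1}$. For every $p$, the three bounds add up to at most $\frac14+\frac3{32}+\frac12<1$. Therefore $U(\F_p)\neq\emptyset$.

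As $p\to\infty$, all bounds but the last are $O(p^{-2})$. If $\sigma_j$ is not alternating, the last one also improves to $O(p^{-2})$, because failure requires $\sigma_j(x,x)=\sigma_j(y,y)=0$. Now $\sigma_j$ is isomorphic to the restriction of $\theta$ to $\{v:\theta(L_j,v)=0\}$. This subspace is the image of $Z_j$ under the map $z\mapsto v$ defined by $\theta(w,v)=w\cdot z$ for all $w\in H$. By (b), $z\mapsto\theta(v,v)$ is a nonzero quadratic form on $Z_0$, so $\sigma_j$ is alternating with probability $O(p^{-1})$. Altogether, a random basis lies outside $U$ with probability $O(p^{-2})$. By the Lang--Weil estimate, the complement of $U$ has codimension at least two, and (SA) applies.
\end{proof}

From now on, $\alpha$, $\beta_j$ and $h_j$ denote ordered \emph{pairs} of vectors or curves, such as $\beta_j=(\beta_{j,1},\beta_{j,2})$. A product of two pairs is a $2\x2$ matrix, and $I$ is the identity matrix. Let $E_0=L_0\oplus\langle\alpha,\beta_0\rangle$ be the lattice of rank $52$ on which $\theta$ is extended by $\theta(\alpha,\beta_0)=I$, all other new entries being zero.

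\begin{lemma}\label{lem:classes}
The form $\theta$ extends to lattices $E_j=E_{j-1}\oplus\langle h_j\rangle$ of rank $52+2j$, $1\leq j\leq s$, such that, with $\beta_j=\beta_{j-1}+h_j$,
\begin{enumerate}
\item $\theta(h_j,E_{j-1})=0$, $\theta(h_j,h_j)=I$ and $h_j\cdot\beta_{j-1}=I$,
\item $\theta(E_j,\alpha)=0$ and $\theta(\beta_j,E_j)=0$,
\item $(\alpha^\perp\cap E_j)/\langle\alpha\rangle\cong L_j$, compatibly with $\theta$ and with inclusions.
\end{enumerate}
Moreover, the intersection form of $E_j$ is unimodular, and if $p_j$ denotes the orthogonal projection onto $E_j$ for the intersection form, then
\begin{enumerate}
\item[(4)] the system $\alpha,\beta_j,p_j\beta_{j+1},p_j\beta_{j+2}$ is primitive for $0\leq j\leq s$,
\item[(5)] $\beta_s\cdot\alpha\in\mathrm{GL}_2(\Z)$.
\end{enumerate}
Here and below, terms with an index larger than $s$ are omitted.
\end{lemma}

\begin{proof}
Suppose that $E_j$ is constructed. Let $\nu_1,\nu_2\in E_j^*$ be the coefficients of $h_{j,1},h_{j,2}$ (of $\beta_{0,1},\beta_{0,2}$ if $j=0$). They vanish on $\alpha$, so they induce functionals on $L_j$, and $\nu_k(\beta_{j,i})=\delta_{ik}$.

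By (A), the group $L_j^*/\theta(\cdot,L_j)$ is cyclic and is generated by $\theta(\cdot,N_{j+1})$. It is also generated by $\nu_1,\nu_2$. Indeed, it is trivial for $j=0$, and for $j>0$ condition (A) shows that $\theta(\cdot,L_j)$ maps onto $L_{j-1}^*=L_j^*/\langle\nu_1,\nu_2\rangle$. Any two generating pairs of a cyclic group are related by $\mathrm{GL}_2(\Z)$. Hence there are $x_1,x_2\in L_{j+1}$ which form a basis modulo $L_j$ and satisfy $\theta(\cdot,x_k)=-\nu_k$ on $L_j$.

The map $y\mapsto\theta(y,\cdot)$ from $E_j$ to $(E_j/\langle\alpha\rangle)^*$ is onto, by (1) and induction. So we find $y_1,y_2\in E_j$ with $\theta(y_i,\cdot)=-\theta(x_i,\cdot)$ on $L_j$. Adding combinations of $\beta_{j,1},\beta_{j,2}$, we arrange $\nu_k(y_i)=\theta(x_i,x_k)-\delta_{ik}$. Write $h=h_{j+1}$ and define
\[ \theta(h,E_j)=0,\qquad\theta(h,h)=I,\qquad\theta(u,h_{j+1,k})=\theta(u,y_k)-\nu_k(u) \]
for $u\in E_j$. Then $\theta(\beta_j,h)=-I$, which gives (1) and (2). The vectors $x'_k=h_{j+1,k}-y_k$ satisfy
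\[ \theta(u,x'_k)=-\nu_k(u),\quad \theta(x'_i,u)=-\theta(y_i,u),\quad\theta(x'_i,x'_k)=\delta_{ik}+\nu_k(y_i). \]
Thus they lie in $\alpha^\perp$, and $x'_k\mapsto x_k$ gives (3).

With respect to the intersection form, $E_j$ is now the orthogonal sum of $\langle\alpha,\beta_0\rangle$ and a copy of $L_j$. Hence it is unimodular, and $E_{j-1}^\perp\cap E_j$ is identified with $N_j$. For (4), consider the map $\rho:E_s\to L_0^*$, $y\mapsto\theta(y,\cdot)$. It kills $\alpha$, all $\beta_i$ and all $h_i$, and it equals $\pi$ on each $N_i$. The four vectors $(1-p_j)h_{j+1}$, $(1-p_j)h_{j+2}$ form a basis of $N_{j+1}\oplus N_{j+2}$. By (B), $\rho$ therefore sends $p_jh_{j+1}$, $p_jh_{j+2}$ to a primitive system. Since $\alpha,\beta_j$ is a primitive system in the kernel of $\rho$, (4) follows. Finally, if $\beta_s\cdot\alpha$ were singular modulo a prime, a combination of $\beta_{s,1},\beta_{s,2}$ would define a nonzero vector in the left kernel of $\theta$ on $L_s=H$ modulo that prime. This proves (5).
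\end{proof}

We turn to surfaces. Let $S\subset S^3$ be a connected Seifert surface, with Seifert form $\theta(x,y)=\mathrm{lk}(x^+,y)$. Let $X$ be the exterior of $S\x[-1,1]$, viewed as a sutured manifold. Let each of $\alpha$ and $\beta$ be a pair of disjoint simple closed curves in $S$. We call $(S,\alpha,\beta)$ \emph{admissible} if $\alpha\x\{-1\}$ and $\beta\x\{1\}$ bound four disjoint discs in $X$ which cut $X$ into a connected product sutured manifold. This property is preserved by sliding one curve of $\alpha$ over the other.

Call $\alpha$ and $\beta$ \emph{dual} if the $i$-th curve of $\alpha$ meets the $k$-th curve of $\beta$ transversely in $\delta_{ik}$ points. In that case, the union of $S\x[-1,1]$ with neighbourhoods of the four discs is also a product. Hence $\partial S$ is fibred. Its fibre is obtained by compressing $S$ along $\alpha$, and has the Seifert form induced by $\theta$ on $\alpha^\perp/\langle\alpha\rangle$.

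\begin{lemma}\label{lem:plumb}
Let $(S,\alpha,\beta)$ be admissible. Let $S'$ be an abstract oriented surface obtained by adding a band to $S$, and let $h\subset S'$ be a simple closed curve running once over the band. Then $S'$ embeds in $S^3$ with a Seifert form that extends that of $S$ and satisfies $\theta(h,H_1(S))=0$ and $\theta(h,h)=1$. For one of the two Dehn twists $t$ along $h$, the triple $(S',\alpha,t(\beta))$ is admissible.
\end{lemma}

\begin{proof}
This is Hopf plumbing along the arc $h\cap S$. We recall its description, which does not require $S$ to be a fibre (compare \cite{Sta,God}). Form $X'$ by attaching the product of the band with an interval to $X$ along the sutures. Gluing $X'$ to $S'\x[-1,1]$ by the obvious map gives $S^3\#(S^1\x S^2)$. Inserting $t$ in the gluing along $S'\x\{1\}$ amounts to integral surgery on a curve that meets the nonseparating sphere once. This restores $S^3$ and preserves the linking numbers of curves near $S$. The old discs are now bounded by $\alpha\x\{-1\}$ and $t(\beta)\x\{1\}$, and they cut $X'$ into a product. If $\kappa$ is the cocore of the band, then $X'$ contains a product disc from $\kappa\x\{-1\}$ to $t(\kappa)\x\{1\}$. So $h^+$ is homologous in $X'$ to a meridian of the band, with a sign that we select by the handedness of $t$. This gives the values of $\theta(h,\cdot)$.
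\end{proof}

Since $\theta(t(\beta),h)=0$, a curve $b$ of $\beta$ is replaced by a curve in the class $b+(h\cdot b)h$. The next lemma is a relative version of the change of coordinates principle \cite{FaMa}.

\begin{lemma}\label{lem:bands}
Let $S$ be a compact connected oriented surface with one boundary circle, and $R$ a compact subsurface of its interior. Let $P$ be an abstract oriented surface obtained by attaching bands to $R$. Suppose that $\iota:H_1(P)\to H_1(S)$ is split injective, preserves intersection numbers, and extends the map induced by $R\subset S$. Then the inclusion of $R$ extends to an embedding of $P$ that induces $\iota$ and has connected complement.
\end{lemma}

\begin{proof}
A subsurface whose first homology injects into $H_1(S)$ has connected complement. By induction, we may assume that there is only one band. Its core is to be an arc in the connected surface $\Omega=\overline{S\setminus R}$ with given endpoints. If the band joins different components of $R$, any arc will do. Otherwise, close up the core by a path $\gamma$ in $R$ to get a class $u\in H_1(P)$. The image of $H_1(\Omega)$ is $H_1(R)^\perp$, so $\iota(u)=[\gamma+c]$ for a chain $c$ in $\Omega$ joining the endpoints. We must represent the class of $c$ by an embedded arc.

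Suppose that the endpoints lie on different boundary circles of $\Omega$, and start with any arc. Pushing one of the two circles along a loop adds the class of that loop to the arc, up to a multiple of the circle. Twisting about the circle corrects this multiple. So all classes occur.

Suppose that the endpoints lie on the same circle, and cap off all boundary circles of $\Omega$. Then $c$ becomes a closed class. This class is primitive, for otherwise $\iota(u)$ would lie in $H_1(R)$ modulo some prime. It is therefore represented by a nonseparating simple closed curve \cite{FaMa}, which we may take to cross the relevant cap once, through the two endpoints. This gives a nonseparating arc that differs from $c$ by boundary classes. Pushing another boundary circle along a loop that crosses the arc once adds the class of that circle, with either sign. These circles generate all boundary classes.
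\end{proof}

\begin{proof}[Proof of the Proposition -- Construction of the knot]
A \emph{frame} for an admissible triple $(S,\alpha,\beta)$ is a compact subsurface $G$ of the interior of $S$ which contains $\alpha\cap\beta$ and meets each of the four curves in a single arc. We construct admissible triples $(S_j,\alpha,\beta_j)$, $0\leq j\leq s$, with connected boundary and Seifert form $(E_j,\theta)$, whose curves represent the classes of Lemma~\ref{lem:classes}. They will have frames $G_j$ with the following property.
\begin{quote}
$(*)_j$ The rank of $H_1(G_j)$ is at most $6$, and $H_1(G_j)\cdot\beta_{j+1}=0$. A basis of $H_1(G_j)$ together with $\alpha,\beta_j,p_j\beta_{j+1},p_j\beta_{j+2}$ is a primitive system in $E_j$.
\end{quote}
Let $S_0$ be the connected sum of a fibre surface realising $L_0$ with two small unknotted tori. Take for $\alpha$ and $\beta_0$ the curves on these tori that bound discs on the negative and the positive side, respectively. Let $G_0$ consist of two discs around their crossings. Then $(*)_0$ holds by Lemma~\ref{lem:classes}(4).

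Suppose that stage $j-1$ is complete. As an abstract surface, let $S_j$ be obtained from $S_{j-1}$ by replacing a small disc, away from the curves and the frame, with a one-holed torus $N$. Identify $H_1(S_j)$ with $E_j$ so that $H_1(N)=N_j$ and intersection numbers agree. Let $R$ be the union of $G_{j-1}$ with four thin bands along the remaining parts of $\alpha$ and $\beta_{j-1}$.

\smallskip
\emph{The new frame.} Let $C$ be a one-holed torus, cut into a disc by disjoint arcs $A_1,A_2$. Fix an interval $J\subset\partial C$ that misses their endpoints, and put $D=\beta_j\cdot\alpha$. We choose an abstract surface $G_j\supset C$ with disjoint oriented arcs $B_1,B_2$ whose intersection matrix with $A_1,A_2$ is $D$.

If $j<s$, let $G_j$ be the boundary connected sum of $C$ and a genus two surface, attached along part of $J$. Let $e_1,f_1,e_2,f_2$ be a symplectic basis of the second summand, and let $d_i\in H_1(C)$ satisfy $d_i\cdot A_k=D_{ik}$. The classes $d_1+e_1$ and $d_2+e_2-(d_1\cdot d_2)f_1$ form a primitive system and have intersection number zero. Represent them by disjoint simple closed curves with connected complement, and open these up into arcs $B_1,B_2$ ending in the rest of $J$.

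If $j=s$, let $G_s=C$. Sliding the arcs $A_1,A_2$ over each other along $\partial C\setminus J$ produces all elementary changes of basis of $H_1(C,\partial C)$. Any pair $A'_1,A'_2$ so obtained has disjoint dual arcs $B_1,B_2$ with endpoints in $J$. By Lemma~\ref{lem:classes}(5), we can choose the slides and orientations so that the intersection matrix of $B_1,B_2$ with $A_1,A_2$ is $D$.

\smallskip
\emph{A model surface.} Glue $G_j$ to $R$ by identifying a rectangular neighbourhood of $A_i$ with a short segment of the band along $\alpha_i$, for $i=1,2$. The $N_j$-components of the two classes $\beta_j$ form a basis of $N_j$. Represent them by disjoint proper arcs in $N$. Using three bands for each $i$, complete $B_i$ to a closed curve $\beta_{j,i}$ which crosses the band along $\beta_{j-1,i}$ once, positively, and then traverses the $i$-th arc of $N$. Make all attachments compatibly with the orientations, and call the result $P$.

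The connected surface $P$ is obtained from $R\sqcup N$ by attaching bands, and $\chi(P)=\chi(R)-10+\chi(G_j)+1$. In $P$, the pairs $\beta_{j-1}$ and $\beta_j$ are dual, and $\alpha\cap\beta_j\subset G_j$. The lattice $H_1(P)$ has the direct summand
\[ W=H_1(G_{j-1})\oplus\langle\alpha,\beta_{j-1},\beta_j\rangle\oplus H_1(N). \]
Since $\chi(G_j)\geq-5$, a basis of $W$ is completed by at most ten further vectors, and we can include a basis of $H_1(G_j)$ among them.

\smallskip
\emph{Embedding the model.} Define $\iota:W\to E_j$ as the notation suggests. It preserves intersection numbers, because $H_1(G_{j-1})\cdot\beta_j=0$, $\beta_j\cdot\beta_{j-1}=I$, $\beta_j\cdot\beta_j=0$ and $\beta_j\cdot\alpha=D$. By $(*)_{j-1}$, the image of a basis of $W$ together with $p_j\beta_{j+1}$ is a primitive system. It has at most $16$ members.

We choose the images of the remaining basis vectors one at a time. Each must have the intersection numbers dictated by $P$ with all previous images, and must be orthogonal to $p_j\beta_{j+1}$. We also require it to be primitive modulo the smallest direct summand $Y$ of $E_j$ that contains the previous images, $p_j\beta_{j+1}$ and $p_j\beta_{j+2}$. The linear conditions concern a primitive system of at most $25$ vectors. Their solutions thus form a coset of a summand of corank at most $25$. As $Y$ has rank at most $27$ and $E_j$ has rank at least $54$, this summand has nonzero image in $E_j/Y$ modulo every prime. By the Smith normal form, its image contains a primitive vector, and hence so does the image of the coset.

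Lemma~\ref{lem:bands} now embeds $P$ in $S_j$, relative to $R\sqcup N$. Our choices and Lemma~\ref{lem:classes}(4) give $(*)_j$.

\smallskip
\emph{Plumbing.} Join $\partial N$ to $\partial S_j$ by an arc in the complement of $P$. Removing $N$ and a neighbourhood of this arc leaves a copy of $S_{j-1}$, by a homeomorphism that is the identity on $R$ and on $E_{j-1}$. Take two disjoint arcs in $N$ dual to $\beta_j\cap N$, and prolong them to $\partial S_j$ along the joining arc. They are the cocores of two bands whose addition to $S_{j-1}$ gives $S_j$. The curve $\beta_{j,i}$ runs once over the $i$-th band and misses the other.

Neighbourhoods of $\beta_{j-1,i}\cup\beta_{j,i}$, $i=1,2$, are disjoint one-holed tori. Resolving the crossing in each gives disjoint curves $h_{j,i}$ in the classes $\beta_{j,i}-\beta_{j-1,i}$. Apply Lemma~\ref{lem:plumb} to $h_{j,1}$ and then to $h_{j,2}$. The resulting Seifert form is $(E_j,\theta)$: the two forms agree on $E_{j-1}$, they have the same values $\theta(h_j,\cdot)$ by Lemma~\ref{lem:classes}(1), and they have the same intersection form. The twists send $\beta_{j-1,i}$ to the curve of class $\beta_{j-1,i}+h_{j,i}$ in its one-holed torus, which is isotopic to $\beta_{j,i}$. So $(S_j,\alpha,\beta_j)$ is admissible, and the induction is complete.

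\smallskip
\emph{Cancellation.} Consider the arc slides used to define $B_1,B_2$ in $G_s=C$. Each is induced by sliding one curve of $\alpha$ over the other along the same segment of $\partial C\setminus J$. Outside $C$, the new curves stay close to $\alpha\cup(\partial C\setminus J)$, so they miss $\beta_s$. After these slides, $\alpha$ and $\beta_s$ are dual. Hence $\partial S_s$ is a fibred knot, and its Seifert form is $(H,\theta)$ by Lemma~\ref{lem:classes}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $T=\langle e_1,\ldots,e_{58}\rangle\subset H$ carry the form $\theta_T$. It is a direct summand, since $\theta_T$ is unimodular. Let $L_0$ be spanned by the $e_i$ with $i\neq3,6,\ldots,30$. It is realised by the connected sum of $T(2,29)$ and ten trefoils.

Suppose that $z=\sum z_ie_i$ satisfies $\theta(z,L_0)=\theta(L_0,z)=0$ modulo a prime. Then $z_{i-1}=z_i=z_{i+1}$ whenever $e_i\in L_0$, where $z_0=z_{59}=0$. Hence $z=0$. So $\pi$ is injective modulo every prime on $T\cap L_0^\perp$, which has rank $10$. This is (a). Condition (b) holds because $\theta_T$ is definite and $L_0\neq T$.
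\end{proof}

For Theorem~\ref{thm2}, we must find $L_0$ inside $H$. In the next lemma, $\theta$ satisfies the hypotheses of that theorem, so $g\geq210$.

\begin{lemma}\label{lem:vectors}
Let $\Phi\subset H^*$ be a direct summand of rank at most $96$. Let $M\subset H$ be a direct summand which contains the annihilator of $\Phi$ and on which $Q$ is indefinite, and let $v\in H$. Then there are $\xi\in M$ and a sequence $v_n\in v+M$ such that
\begin{enumerate}
\item $\theta(\xi,\xi)=0$, $\theta(v_n,v_n)=1$, and the lines $\R v_n$ converge to $\R\xi$,
\item $\theta(\xi,\cdot)$ and $\theta(\cdot,\xi)$ are linearly independent in $H^*/\Phi$,
\item $\theta(v_n,\cdot)$ and $\theta(\cdot,v_n)$ form a primitive system in $H^*/\Phi$.
\end{enumerate}
The vector $\xi$ can be chosen outside any given proper subspace of $M\otimes\Q$.
\end{lemma}

\begin{proof}
Over any field, $a\theta+b\theta^\top$ has rank at least $210$ if $(a,b)\neq(0,0)$. For $a=b$, this follows from the hypothesis on $Q$. For $a\neq b$, any vectors $u,u'$ in the left kernel satisfy $(a-b)\,u\cdot u'=0$, so this kernel has dimension at most $g$. Consequently,
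\begin{quote}
$(\dagger)$ on a summand of corank at most $100$, each of these forms has rank at least $10$.
\end{quote}

An indefinite nondegenerate even lattice whose form has rank at least three modulo every prime splits off a hyperbolic plane \cite[Corollary~1.13.5]{Nik}. Applying this to $M$ modulo its radical, we get a $Q$-orthogonal splitting $M=\langle e,f\rangle\oplus M'$, with $e,f$ isotropic and $Q(e,f)=1$. The lines spanned by $\xi=f+w-\theta(w,w)e$, $w\in M'$, are Zariski dense in the null cone of $M$. By $(\dagger)$, condition (2) fails in codimension at least nine. So we can choose such a $\xi$ satisfying (2) and avoiding the given subspace. Adding a multiple of $e$ to $v$, we may assume $Q(v,\xi)=1$.

Let $M''\subset M$ be the annihilator of $\Phi$, $\theta(\xi,\cdot)$ and $\theta(\cdot,\xi)$. For $w\in M''$, the vector
\[ v(w)=v+w+\bigl(1-\theta(v+w,v+w)\bigr)\xi \]
satisfies $\theta(v(w),v(w))=1$. The restrictions of $\theta(v(w),\cdot)$ and $\theta(\cdot,v(w))$ to $M''$ depend affinely on $w$. By $(\dagger)$, they are dependent only on a union of affine subspaces of codimension at least ten, indexed by the projective line. As $(p+1)p^{-10}<1$, (SA) gives $w_0\in M''$ for which they form a primitive system on $M''$. Choose $u,u'\in M''$ dual to them. Then choose $w_1\in M''$ with $\theta(w_1,w_1)\neq0$ which is $\theta$-orthogonal to $u$ and $u'$ on both sides. This is possible since $Q$ is nondegenerate and so cannot vanish on a sublattice of corank at most $102<g$. The vectors $v_n=v(w_0+nw_1)$ have the required properties, because their coefficient of $\xi$ grows quadratically in $n$.
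\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Passing to the mirror image if necessary, we assume that $Q$ has at least $g$ positive eigenvalues. A sublattice of corank at most $96$ is then indefinite as soon as it contains a negative vector.

We choose $x_1,\ldots,x_{48}\in H$ successively. Let $V_i$ be the span of the first $i$ of them, and put $Y_i=\{x:\theta(x,V_i)=0\}$. We require the following.
\begin{enumerate}
\item[(i)] The $2i$ functionals $\theta(x_k,\cdot)$, $\theta(\cdot,x_k)$, $k\leq i$, form a primitive system. Denote their span by $\Phi_i$.
\item[(ii)] $\theta|_{V_i}$ is the Seifert form of a Hopf plumbing, which has one boundary circle if $i$ is even and two if $i$ is odd. In the latter case, denote the class of one of them by $l_i$.
\item[(iii)] $Y_i$ contains a negative vector, which lies in the kernel of $\theta(l_i,\cdot)$ if $i$ is odd.
\end{enumerate}
Each $x_{i+1}$ will be a vector $v_n$ from Lemma~\ref{lem:vectors}, with $\Phi=\Phi_i$ and $n$ large. This ensures (i).

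For $x_1$, take $M=H$. Then (ii) holds with $l_1=x_1$. Define $x^\sharp\in H\otimes\R$ by $Q(x^\sharp,y)=x\cdot y$. Condition (iii) asks for a negative vector that is $Q$-orthogonal to $x_1$ and $x_1^\sharp$. Since $x_1$ is positive, there is one if $Q$ has at least two negative eigenvalues. Suppose it has only one. The vector $\xi^\sharp$ is $Q$-orthogonal to the null vector $\xi$ and not proportional to it, so it is positive. For large $n$, the $Q$-orthogonal vectors $x_1,x_1^\sharp$ then span a positive plane, and (iii) follows.

Now let $i\geq1$. If $i$ is even, choose a primitive $l_i\in V_i$ such that $\theta(l_i,\cdot)$ vanishes on some negative vector of $Y_i$. For either parity, $M=Y_i\cap\ker\theta(l_i,\cdot)$ is indefinite, and (i) provides $v\in Y_i$ with $\theta(l_i,v)=1$. Apply Lemma~\ref{lem:vectors} to these data. Then $\theta(x_{i+1},V_i)=0$ and $l_i\cdot x_{i+1}=1$. So the functional $u\mapsto u\cdot x_{i+1}$ on $V_i$ is primitive, and for odd $i$ it has value one on a boundary circle. As in the proof of Lemma~\ref{lem:bands}, it is given by intersection with an embedded arc, which joins the two boundary circles if $i$ is odd. Plumbing a Hopf band along this arc proves (ii).

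It remains to check (iii). If $i$ is odd, the subspaces $Y_{i+1}\otimes\R$ converge, as $n\to\infty$, to the kernel of $\theta(\cdot,\xi)$ in $Y_i\otimes\R$. If $i$ is even, then $l_{i+1}=\pm(x_{i+1}-\pr x_{i+1})$, where $\pr$ is the projection onto $V_i$ along $V_i^\perp$. The subspaces in (iii) then converge to the common kernel of $\theta(\cdot,\xi)$ and $\theta(\xi-\pr\xi,\cdot)$ in $Y_i\otimes\R$. In this case we choose $\xi$ with $\pr\xi\neq0$, which is possible by (i) since $i\geq2$.

In both cases the limit subspace contains $\xi$; for even $i$, note that $\theta(\pr\xi,\xi)=\pr\xi\cdot\xi=0$. By (i) and Lemma~\ref{lem:vectors}(2), the functional $Q(\xi,\cdot)$ does not vanish on the limit subspace. So this subspace contains a negative vector, and (iii) holds for large $n$.

Put $L_0=V_{48}$. It is realisable by (ii). By (i), $\pi$ has rank $48$ modulo every prime, and (iii) gives condition (b). The Proposition applies.
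\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Theorem~\ref{thm1} applies to $\theta\oplus\theta_T$, which proves (1). For (2), note that $\theta^{-1}\theta^\top$ preserves the definite form $Q$. Its eigenvalues therefore have modulus one, and $\det Q\leq4^g$. Modulo an odd prime, $Q$ thus has rank at least $(2-\log_34)g$, which exceeds $420$ for $g\geq570$. Modulo two, $Q$ equals the intersection form and is nonsingular. So Theorem~\ref{thm2} applies to the sum of $\theta$ and the Seifert form of the figure-eight knot.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The Leech lattice has an isometry $\tau$ whose characteristic polynomial is the $39$th cyclotomic polynomial \cite{Cra}. This polynomial has value one at $\pm1$, so $1-\tau$ and $1+\tau$ are invertible over $\Z$. Let $\theta(x,y)$ be the inner product of $(1-\tau)^{-1}x$ and $y$. The symmetrisation of $\theta$ is the Leech lattice, and its intersection form is given by $(1+\tau)(1-\tau)^{-1}$. Thus $\theta$ is a unimodular Seifert form of genus $12$. Apply Theorem~\ref{thm1} to $\theta\oplus\theta_T$.
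\end{proof}

\section{Further properties and remaining cases}\label{sec:further}
\begin{enumerate}
\item The Seifert form of a fibred knot determines its homological monodromy, Alexander module, Blanchfield pairing and Levine--Tristram signatures. The theorems prescribe all of these at once.
\item A knot with monic Alexander polynomial has a Seifert form that is S-equivalent to a unimodular one \cite{Tro}. By Theorem~\ref{thm1}, its connected sum with $T(2,59)$ is S-equivalent to a fibred knot.
\item The form $Q$ presents the first homology of the double branched cover. Condition (2) of Theorem~\ref{thm2} says that this group can be generated by $2g-420$ elements. We have not tried to optimise the constants.
\item Corollary~\ref{cor2} has no analogue for links with planar fibres. A planar open book presents $S^3$ as surgery on a framed pure braid, so its Seifert form is, up to sign, the intersection form of a closed simply connected smooth four-manifold (compare \cite{Win}). If it is definite, it is diagonal by Donaldson's theorem \cite{Don}.
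\item The two theorems leave undecided those forms that contain neither $\theta_T$ nor $-\theta_T$ and are either definite or have a symmetrisation of rank less than $420$ modulo some prime. In particular, they say nothing about genus less than $29$, and we do not know whether the Leech lattice alone is the symmetrised Seifert form of a fibred knot.
\end{enumerate}

\begin{thebibliography}{MeMo}

\bibitem[Bur]{Bur} G.~Burde, \emph{Alexanderpolynome Neuwirthscher Knoten}, Topology 5 (1966).

\bibitem[CLX]{CLX} Y.~Cao, Y.~Liang, F.~Xu, \emph{Arithmetic purity of strong approximation for homogeneous spaces}, J. Math. Pures Appl. 132 (2019).

\bibitem[Cra]{Cra} M.~Craig, \emph{A cyclotomic construction for Leech's lattice}, Mathematika 25 (1978).

\bibitem[Don]{Don} S.~K.~Donaldson, \emph{An application of gauge theory to four-dimensional topology}, J. Differential Geom. 18 (1983).

\bibitem[Dur]{Dur} A.~H.~Durfee, \emph{Fibered knots and algebraic singularities}, Topology 13 (1974).

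\bibitem[Eke]{Eke} T.~Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991).

\bibitem[FaMa]{FaMa} B.~Farb, D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[God]{God} H.~Goda, \emph{Heegaard splitting for sutured manifolds and Murasugi sum}, Osaka J. Math. 29 (1992).

\bibitem[Kat]{Kat} M.~Kato, \emph{A classification of simple spinnable structures on a 1-connected Alexander manifold}, J. Math. Soc. Japan 26 (1974).

\bibitem[Lin]{Lin} D.~Lines, \emph{On odd-dimensional fibred knots obtained by plumbing and twisting}, J. London Math. Soc. (2) 32 (1985).

\bibitem[Man]{Man} F.~Manjarrez-Guti\'errez, \emph{Circular thin position for knots in $S^3$}, Algebr. Geom. Topol. 9 (2009).

\bibitem[MeMo]{MeMo} P.~M.~Melvin, H.~R.~Morton, \emph{Fibred knots of genus 2 formed by plumbing Hopf bands}, J. London Math. Soc. (2) 34 (1986).

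\bibitem[Mis]{Mis} F.~Misev, \emph{On families of fibred knots with equal Seifert forms}, arXiv:1703.07632.

\bibitem[Nik]{Nik} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem[Sta]{Sta} J.~R.~Stallings, \emph{Constructions of fibred knots and links}, Proc. Sympos. Pure Math. 32, Part~2, Amer. Math. Soc., 1978.

\bibitem[Tro]{Tro} H.~F.~Trotter, \emph{On S-equivalence of Seifert matrices}, Invent. Math. 20 (1973).

\bibitem[Win]{Win} H.~E.~Winkelnkemper, \emph{Artin presentations I: gauge theory, 3+1 TQFT's and the braid groups}, J. Knot Theory Ramifications 11 (2002).

\end{thebibliography}

\end{document}
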